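# Quantum Frobenius morphisms for multiparameter Kac–Moody quantum groups at all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and Gavarini constructed quantum Frobenius morphisms and cleft exact sequences for multiparameter quantum groups of finite type at roots of unity of odd order. We construct the restricted Frobenius morphism for every symmetrizable Kac–Moody type, every root of unity and every multiparameter, and show that it is cleft over every base ring. In particular, Lusztig's quantum Frobenius and its splitting exist with no hypothesis on the Cartan datum or on the order, as Lusztig hoped in 1993. In finite type we also obtain the unrestricted sequence over every base ring, and determine exactly when the natural map between the two small quantum groups is an isomorphism.

## 1. Known results and what is new

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with positive integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$. Let $\zeta\in\mathbb C$ be a root of unity of any order $N\ge1$. Let $\ell$ and $\ell_i$ be the orders of $\zeta^2$ and $\zeta^{2d_i}$. Let $R\neq0$ be any commutative $\mathbb Z[\zeta]$-algebra.

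**Multiparameter groups.** García and Gavarini [GG] assume that $A$ is of finite type and that $N$ is odd and prime to all $d_i$. They construct an unrestricted Frobenius morphism (Theorem 7.2.6) and, for integral multiparameters, a restricted one (7.2.2). For integral multiparameters and over $\mathbb Q(\zeta)$, they prove that both give cleft exact sequences (7.3.7, 7.3.14) and that the two small quantum groups coincide (7.3.17).

**Kac–Moody type.** Lusztig [Lu, Ch. 35] constructs the one-parameter Frobenius morphism and its splitting under two hypotheses:

- **(L1)** $\ell_i\ge 1-a_{ij}$ whenever $i\ne j$ and $\ell_j\ge2$.
- **(L2)** The Dynkin diagram has no odd cycles.

He expresses the hope that no restriction is needed [Lu, 35.5.2]. In finite type this was stated by him and verified by Kaneda (see [Mc2, §3]). McGerty [Mc1] constructed the Frobenius morphism for all $A$ when $\ell$ is prime to every $d_i$. His Hall algebra method does not cover the divisible case. The splitting was known under (L2) or for odd $\ell$ (see [Mc2, §3]). Lentner [Le2] studied the small quantum group in degenerate affine cases.

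**Finite root systems.** In characteristic zero, all orders were treated by Lentner [Le1] for positive parts and by Negron [Ne] for representation categories. The subalgebras generated by powers of root vectors in unrestricted forms are studied in [DP, An, AAY, HK, LTV]. Finkelberg, Travkin, Wan and Yang [FTWY] construct Frobenius morphisms of all orders over $\mathbb C$ for basic classical Lie superalgebras. They also report related work of Angiono and Vay under a centrality hypothesis.

**What is new.** The precise statements are in §2.3.

1. Theorem A removes both (L1) and (L2) for all $A$ and $N$. To my knowledge this was open. Cases outside the results above include $G_2^{(1)}$ with $N=3$, $C_2^{(1)}$ with $N=4$, and nonsymmetric indecomposable matrices with an odd cycle when the $\ell_i$ are not all equal.
2. Theorem B extends the restricted Frobenius morphism of [GG], and its cleftness, to all $A$, $N$, multiparameters and rings $R$. It gives the exact condition for a classical target, and shows that (L1) is exactly the condition for the kernel to have its usual generators.
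3. Theorem C extends the unrestricted results of [GG] to all $N$ and $R$. Over $\mathbb C$ it overlaps with the works on finite root systems above. Its new points are cleftness over every ring and the criterion in part (c).

The key step is Proposition 4.2, which deduces the existence of the Frobenius morphism from the nondegeneracy of the classical Shapovalov form.

## 2. Definitions and statements

### 2.1. Parameters

Let $Q=\bigoplus_i\mathbb Z\alpha_i$, and write $|x|\in Q$ for the weight of a homogeneous element. Put
$$a^*_{ij}=a_{ij}\ell_j/\ell_i,\qquad d_i^*=d_i\ell_i^2,\qquad Q^*=\bigoplus_i\mathbb Z\,\ell_i\alpha_i .$$
The $a_{ij}^*$ are integers, because $\zeta^{2d_ia_{ij}\ell_j}=\zeta^{2d_ja_{ji}\ell_j}=1$. So $A^*=(a^*_{ij})$ is a generalized Cartan matrix symmetrized by the $d_i^*$. We identify its simple roots with the $\ell_i\alpha_i$.

A *multiparameter* is a matrix $\mathbf q=(q_{ij})$ of units of $R$ with $q_{ii}=\zeta^{2d_i}$ and $q_{ij}q_{ji}=\zeta^{2d_ia_{ij}}$.

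Order $I$. Define the Euler form by $\langle\alpha_i,\alpha_j\rangle=d_ia_{ij},\ d_i,\ 0$ for $i<j$, $i=j$, $i>j$ respectively. Every multiparameter is uniquely of the form
$$q_{ij}=\zeta^{2\langle\alpha_i,\alpha_j\rangle}\sigma_{ij}\sigma_{ji}^{-1},\qquad \sigma_{ij}=1\text{ for }i\ge j. \tag{1}$$
We regard $\sigma$ as a bicharacter of $Q$. The case $\sigma=1$ is the *Euler parameter* $\mathbf q^0$. Twists that remove signs at even orders are also used in [Ne, LTV].

We shall often impose the following analogue of the centrality condition of [AAY]:
$$q_{ij}^{\ell_j}=1\quad\text{for all }i,j. \tag{C}$$
It implies $q_{ji}^{\ell_j}=1$, and hence $\sigma(Q,Q^*)=\sigma(Q^*,Q)=1$. It holds for $\mathbf q^0$, for every $A$ and $N$. It also holds for all integral multiparameters under the hypotheses of [GG].

### 2.2. The algebras

We use either of two set-ups. In both, $t_i=v^{2d_i}$.

- **(I)** $\mathcal A=\mathbb Z[v^{\pm1},\sigma_{ij}^{\pm1}:i<j]$ is a Laurent polynomial ring, and $p_{ij}$ is given by (1) with $v$ in place of $\zeta$. Any $\mathbf q$ defines a map $\mathcal A\to R$ with $v\mapsto\zeta$ and $p_{ij}\mapsto q_{ij}$.
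- **(II)** $\mathcal A=\mathbb Z[v^{\pm1}]$ and $p_{ij}=v^{b_ic_{ij}}$, for integers $b_i>0$ and $c_{ij}$ such that $p_{ii}=t_i$ and $p_{ij}p_{ji}=t_i^{a_{ij}}$. We specialize $v\mapsto\zeta$. Let $N_i$ be the order of $\zeta^{b_i}$. Here (C) is read in $\mathbb Z[\zeta]$, so it says that $c^*_{ij}=c_{ij}\ell_j/N_i$ is an integer.

Let $\mathbf U$ be the Hopf algebra over $\operatorname{Frac}\mathcal A$ generated by commuting group-likes $K_i^{\pm1},L_i^{\pm1}$ and elements $E_i,F_i$, with relations
$$K_iE_j=p_{ij}E_jK_i,\quad L_iE_j=p_{ji}^{-1}E_jL_i,\quad K_iF_j=p_{ij}^{-1}F_jK_i,\quad L_iF_j=p_{ji}F_jL_i,$$
$$[E_i,F_j]=\delta_{ij}\frac{K_i-L_i}{t_i-1},\qquad \sum_{r+s=1-a_{ij}}(-1)^st_i^{\binom s2}p_{ij}^s\,E_i^{(r)}E_jE_i^{(s)}=0\quad(i\ne j).$$
The $F_i$ satisfy the same Serre relations with the order of the factors reversed. Here $E_i^{(n)}=E_i^n/(n)_{t_i}!$ and $(n)_t=(t^n-1)/(t-1)$, and similarly for $F_i$. The coproduct is
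$$\Delta E_i^{(n)}=\sum_s E_i^{(n-s)}K_i^s\otimes E_i^{(s)},\qquad \Delta F_i^{(n)}=\sum_sF_i^{(n-s)}\otimes F_i^{(s)}L_i^{n-s}. \tag{2}$$
This is the algebra of [PHR, GG], with $F_i$ rescaled by a unit. We define $K_\nu,L_\nu$ for $\nu\in Q$ multiplicatively, and put $G_i=K_iL_i^{-1}$.

Let $T_p(X)$ be the $\mathcal A$-algebra generated by $X^{\pm1}$ and all
$$\binom{X;c}{n}_p=\prod_{k=1}^n\frac{p^{c+1-k}X-1}{p^k-1}\qquad(c\in\mathbb Z,\ n\ge0).$$
Let $U^0_{\mathcal A}$ be the tensor product of the $T_{t_i}(G_i)$ with the $\mathcal A[K_i^{\pm1}]$ in case (I), or with the $T_{v^{b_i}}(K_i)$ in case (II). Let $U^+_{\mathcal A}$ and $U^-_{\mathcal A}$ be generated by the $E_i^{(n)}$ and the $F_i^{(n)}$. These three algebras generate a Hopf algebra $U_{\mathcal A}$.

Put $U=R\otimes_{\mathcal A}U_{\mathcal A}$, and define $U^\pm,U^0$ likewise. The two restricted forms of [GG] are case (II) with $b_i=1$ and with $b_i=d_i$.

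Let $\mathfrak g^*$ be the derived Kac–Moody algebra of $A^*$, with Chevalley generators $e_i,f_i,h_i$. In case (II), under (C), we adjoin commuting derivations $k_i$ with $[k_i,e_j]=c^*_{ij}e_j$ and $[k_i,f_j]=-c^*_{ij}f_j$. Let
$$H=H^-\otimes H^0\otimes H^+$$
be the Kostant form of the enveloping algebra, with scalars extended to $R$. It is generated by the $f_i^{(n)}$, $\binom{h_i}n$, $e_i^{(n)}$ and, in case (II), the $\binom{k_i}n$. It is free over $R$ and graded by $Q^*$.

*A divided power or binomial coefficient with non-integral index means $0$.*

We write $\epsilon$ for counits and $B_\epsilon$ for the augmentation ideal of $B$. A sequence of Hopf algebras $B\hookrightarrow C\overset{\pi}{\twoheadrightarrow} D$ is *exact* if $\ker\pi=B_\epsilon C=CB_\epsilon$ and $B$ equals both the left and the right coinvariants of $\pi$. We call $\pi$ *cleft* if it has a right $D$-colinear, convolution-invertible section.

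### 2.3. The theorems

Let ${}_R\mathbf f$ and ${}_R\mathbf f^*$ be Lusztig's divided power algebras for $(A,d)$ and $(A^*,d^*)$ at $v=\zeta$. For a root datum with weight lattice $\Lambda$, write $\lambda_i$ for the value of the $i$-th simple coroot on $\lambda$. Put $\Lambda^*=\{\lambda:\ell_i\mid\lambda_i\text{ for all }i\}$. Let ${}_R\dot{\mathbf U}$ and ${}_R\dot{\mathbf U}^*$ be the modified quantum groups with weight lattices $\Lambda$ and $\Lambda^*$.

**Theorem A.** *For all $A$, $d$, $N$ and $R$ there are algebra homomorphisms*
$$Fr:{}_R\mathbf f\to{}_R\mathbf f^*,\ \ \theta_i^{(n)}\mapsto\theta_i^{(n/\ell_i)},\qquad Fr':{}_R\mathbf f^*\to{}_R\mathbf f,\ \ \theta_i^{(n)}\mapsto\theta_i^{(n\ell_i)}.$$
*For every root datum, $Fr$ on both halves induces a surjection ${}_R\dot{\mathbf U}\to{}_R\dot{\mathbf U}^*$ that fixes $1_\lambda$ for $\lambda\in\Lambda^*$ and kills the other $1_\lambda$. The map $Fr'$ induces a multiplicative section of this surjection.*

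**Theorem B.** *Let $A$, $d$, $N$ and $R$ be arbitrary. Assume* (C) *in* (a)–(c).

(a) *There is a surjective Hopf algebra map $\pi:U\to H$ with*
$$E_i^{(n)}\mapsto e_i^{(n/\ell_i)},\quad F_i^{(n)}\mapsto f_i^{(n/\ell_i)},\quad K_i,L_i\mapsto1,\quad \binom{G_i;0}n\mapsto\binom{h_i}{n/\ell_i},$$
*and $\binom{K_i;0}n\mapsto\binom{k_i}{n/N_i}$ in case* (II). *Its coinvariants form a Hopf subalgebra $\mathfrak u$, and the sequence $\mathfrak u\to U\to H$ is exact and cleft.*

(b) *Put $\mathfrak u^\bullet=\mathfrak u\cap U^\bullet$. Then $\mathfrak u=\mathfrak u^-\otimes\mathfrak u^0\otimes\mathfrak u^+$, all three factors are free over $R$, and*
$$\sum_\nu \operatorname{rank}(\mathfrak u^+_\nu)\,e^\nu=\frac{\prod_{\beta}(1-e^\beta)^{\operatorname{mult}^*\beta}}{\prod_{\alpha}(1-e^\alpha)^{\operatorname{mult}\alpha}},$$
*where $\alpha$ and $\beta$ run over the positive roots of $A$ and of $A^*$.*

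(c) *If $R$ is a field of characteristic $0$, then $\mathfrak u^+$ is generated by the $E_j$ with $\ell_j\ge2$ if and only if* (L1) *holds.*

(d) *In case* (I), *the map $\pi$ exists only if* (C) *holds. For arbitrary $\mathbf q$ there is a cleft surjection of Hopf algebras $\Pi$ from $U$ onto the $\sigma$-twist of the biproduct $H\#R[Q]$. Writing $\kappa_\mu$ for the basis of $R[Q]$, it satisfies*
$$E_i^{(n)}\mapsto e_i^{(n/\ell_i)},\qquad F_i^{(n)}\mapsto f_i^{(n/\ell_i)}\#\kappa_{n\alpha_i},\qquad K_i,L_i\mapsto\kappa_{\alpha_i}.$$

Under the hypotheses of [GG], both (C) and (L1) hold and $A^*=A$. Thus (a)–(c) recover their restricted sequence.

For $A$ of finite type, let $\widetilde U$ be the unrestricted form, recalled in §7. It is generated by $K_i^{\pm1},L_i^{\pm1}$ and rescaled root vectors $\bar E_\beta,\bar F_\beta$. Put $\ell_\beta=\ell_i$ and $t_\beta=t_i$ when $\beta$ is Weyl conjugate to $\alpha_i$. Let $\widetilde U^*$ be the unrestricted form for $(A^*,d^*)$ and the multiparameter $(q_{ij}^{\ell_i\ell_j})$, whose diagonal entries are $1$.

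**Theorem C.** *Let $A$ be of finite type, and let $N$ and $R$ be arbitrary.*

(a) *For every $\mathbf q$ there is a Hopf embedding $\widetilde U^*\to\widetilde U$. Its image $Z$ is generated by the $\bar E_\beta^{\ell_\beta},\bar F_\beta^{\ell_\beta},K_i^{\pm\ell_i},L_i^{\pm\ell_i}$.*

(b) *Under* (C), *$Z$ is central and $\tilde{\mathfrak u}=\widetilde U/Z_\epsilon\widetilde U$ is free of rank $\prod_i\ell_i^2\prod_{\beta>0}\ell_\beta^2$. The sequence $Z\to\widetilde U\to\tilde{\mathfrak u}$ is exact and cleft.*

(c) *Assume* (C), *and in case* (II) *assume $N_i=\ell_i$ for all $i$. Put $\bar{\mathfrak u}=\mathfrak u/(K_i^{\ell_i}-1)_{i\in I}$, which equals $\mathfrak u$ in case* (II). *The natural map $\widetilde U\to U$ induces a Hopf map $\tilde{\mathfrak u}\to\bar{\mathfrak u}$. It is an isomorphism if and only if $\prod_i\ell_i$ is invertible in $R$.*

The condition $N_i=\ell_i$ holds in [GG]. For every $N$ it holds for $\mathbf q^0$ with $b_i=2d_i$.

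## 3. Preliminaries

### 3.1. Twisting

We use the following standard facts.

- Multiplication gives $\mathbf U=\mathbf U^-\otimes\mathbf U^0\otimes\mathbf U^+$. Here $\mathbf U^0$ is the Laurent polynomial ring in the $K_i,L_i$, and $\mathbf U^\pm$ are presented by the Serre relations [PHR].
- Lusztig's $\mathbf f$ is presented by the quantum Serre relations. Its divided power form is free over $\mathbb Z[v^{\pm1}]$, with character $\prod_{\alpha>0}(1-e^\alpha)^{-\operatorname{mult}\alpha}$ [Lu, 14.4.3, 33.1.3, 33.1.5].

For a $Q$-graded algebra $B$ and a bicharacter $\chi$, let $B^\chi$ be $B$ with the product $x*y=\chi(|x|,|y|)xy$. Put $\tau(\mu,\nu)=v^{\langle\mu,\nu\rangle}$. Twisting by $\tau\sigma$ turns Lusztig's Serre relations and divided powers into ours. Hence
$$U^+=({}_R\mathbf f)^{\tau\sigma},\qquad E_i^{(n)}=\theta_i^{(n)}. \tag{3}$$
Also $E_i^{(n)}\mapsto F_i^{(n)}$ is an anti-isomorphism $U^+\to U^-$. In particular $U^\pm$ are free.

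In case (I), $U$ is bigraded by
$$\deg E_i=(\alpha_i,0),\qquad \deg F_i=(0,\alpha_i),\qquad \deg K_i=\deg L_i=(\alpha_i,\alpha_i),$$
and $\Delta U_{\lambda,\mu}\subset\sum_\nu U_{\lambda,\nu}\otimes U_{\nu,\mu}$. The *$\sigma$-twist* of such a bigraded Hopf algebra has the same coalgebra, and the product
$$x*y=\sigma(\lambda,\lambda')\,\sigma(\mu,\mu')^{-1}xy$$
for $x,y$ of bidegrees $(\lambda,\mu),(\lambda',\mu')$. Comparing the defining relations shows that $U$ for $\mathbf q$ is the $\sigma$-twist of $U$ for $\mathbf q^0$. This is the cocycle deformation of [PHR] and [GG, §3.2].

### 3.2. Cross relations

Let $u\mapsto u^{[\nu]}$ be the action of $Q$ on $U^0$ in which $\alpha_j$ acts by $K_i\mapsto p_{ij}K_i$ and $G_i\mapsto t_i^{a_{ij}}G_i$. In $U$ we have
$$uE_j^{(n)}=E_j^{(n)}u^{[n\alpha_j]},\qquad uF_j^{(n)}=F_j^{(n)}u^{[-n\alpha_j]}\qquad(u\in U^0), \tag{R1}$$
$$E_i^{(m)}F_j^{(n)}=F_j^{(n)}E_i^{(m)}\qquad(i\ne j), \tag{R2}$$
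$$E_i^{(m)}F_i^{(n)}=\sum_{s}F_i^{(n-s)}L_i^s\binom{G_i;2s-m-n}{s}_{t_i}E_i^{(m-s)}. \tag{R3}$$
The last is the rank one identity of [GG, Lemma 5.2.11] in our normalization.

These relations rewrite any word as a combination of words in the order $F$, $U^0$, $E$. This follows by induction on the number of pairs in which an $E$-letter precedes an $F$-letter. Therefore $U=U^-\otimes U^0\otimes U^+$.

The same rewriting shows that **$U$ is the free product of $U^-,U^0,U^+$ modulo (R1)–(R3)**. Indeed, that quotient is spanned by ordered products, so it maps bijectively to $U$.

### 3.3. The torus

The algebra $T_p(X)$ is a Hopf algebra with $X$ group-like, and it has the basis $X^{-\lfloor n/2\rfloor}\binom{X;0}n_p$, $n\ge0$ ([DL, §3], [GG, Prop. 5.2.3]). Let $T_\xi$ be its specialization over $R$ at $p=\xi$, where $\xi\in\mathbb Z[\zeta]$ has order $l$.

Evaluation at $X=p^z$ turns elements of $T_\xi$ into functions of $z\in\mathbb Z$. The $n$-th basis element vanishes at $0,\dots,n-1$ and is a unit at $n$. So $T_\xi$ and $T_\xi\otimes T_\xi$ embed into the $R$-valued functions on $\mathbb Z$ and $\mathbb Z^2$, with $\Delta f(z,z')=f(z+z')$. The algebra $T_1$ is the Kostant form spanned by the $\binom zn$.

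We use the $q$-Lucas formula [Lu, 34.1.2]:
$$\binom{lz_1+z_0}{ln_1+n_0}_\xi=\binom{z_1}{n_1}\binom{z_0}{n_0}_\xi\qquad(0\le z_0,n_0<l). \tag{4}$$

The functions $\binom z{n}_\xi$ with $n<l$ form a basis of the algebra $\mathrm{Per}_l$ of $l$-periodic functions. By (4), the span of all $\binom zn_\xi$ is $\bigoplus_{n}\mathrm{Per}_l\cdot\binom{\lfloor z/l\rfloor}{n}$. This span is stable under multiplication by $X^{-1}\in \mathrm{Per}_l$, so it equals $T_\xi$. We obtain maps
$$T_\xi\to T_1,\ \ f\mapsto f(lz),\qquad\qquad T_1\to T_\xi,\ \ g\mapsto g(\lfloor z/l\rfloor).$$
The first is a Hopf map with coinvariants $\mathrm{Per}_l$. The second is an algebra map and a section of the first. It is colinear because $\lfloor (z+lz')/l\rfloor=\lfloor z/l\rfloor+z'$.

Take tensor products of these maps, and in case (I) send $K_i$ to $1$. This gives a Hopf map $\pi^0:U^0\to H^0$ with a colinear algebra section $\gamma^0$. The coinvariants of $\pi^0$ are
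$$\bigotimes_i\big(R[K_i^{\pm1}]\otimes\mathrm{Per}_{\ell_i}\big)\ \text{ in case (I)},\qquad \bigotimes_i\big(\mathrm{Per}_{N_i}\otimes\mathrm{Per}_{\ell_i}\big)\ \text{ in case (II)}. \tag{5}$$
Note also that $G_i^{\ell_i}=1$ in $U$.

### 3.4. Two facts on Hopf algebras

**(H1)** (Doi–Takeuchi [DT].) Let $D$ be an $R$-free Hopf algebra and $V$ a right $D$-comodule algebra. Let $\gamma:D\to V$ be colinear, with $\gamma(1)=1$ and with convolution inverse $\bar\gamma$. Then
$$V^{\mathrm{co}D}\otimes D\to V,\qquad x\otimes h\mapsto x\gamma(h)$$
is bijective, and $x\mapsto x_{(0)}\bar\gamma(x_{(1)})$ is a projection onto $V^{\mathrm{co}D}$. So the coinvariants are a direct summand and commute with base change.

**(H2)** (Takeuchi's lemma.) Let $C$ be an $\mathbb N$-graded coalgebra such that $C_0$ has a basis of group-likes. A linear map from $C$ to an algebra is convolution invertible if it sends these group-likes to units. To see this, multiply by the inverse of its degree zero part and sum a geometric series.

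The coalgebra $H=H^-\otimes H^0\otimes H^+$ is $\mathbb N$-graded with degree zero part $R$: use the height on $H^\pm$ and the binomial bases on $H^0$.

## 4. The Frobenius morphism on the halves

Assume (C) in this section.

**Lemma 4.1.** *The relations* (R1)–(R3) *remain true in $H$ after the substitutions $u\mapsto\pi^0(u)$, $E_i^{(n)}\mapsto e_i^{(n/\ell_i)}$, $F_i^{(n)}\mapsto f_i^{(n/\ell_i)}$.*

*Proof.* This is clear for (R2).

In (R1) both sides become zero unless $n=\ell_jn'$. In that case $[n\alpha_j]$ shifts the argument of the $G_i$-factor by $\ell_in'a_{ij}^*$, and $\pi^0$ turns this into the shift of $h_i$ by $n'a^*_{ij}$. In case (II) the same holds for $K_i$, $N_i$, $c^*_{ij}$ and $k_i$. In case (I), $K_i$ is fixed by $[n\alpha_j]$, by (C). So (R1) becomes the usual commutation rule in $H$.

In (R3), the term with index $s$ becomes zero unless $\ell_i$ divides $m-s$ and $n-s$. In that case $\ell_i$ divides $c=2s-m-n$, and (4) gives
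$$\pi^0\binom{G_i;c}{s}=\binom{h_i+c/\ell_i}{s/\ell_i}.$$
So the term survives only if $\ell_i$ divides $s$, $m$ and $n$. If $\ell_i$ fails to divide $m$ or $n$, both sides become zero. If $m=\ell_im'$ and $n=\ell_in'$, we obtain Kostant's identity
$$e_i^{(m')}f_i^{(n')}=\sum_{s'}f_i^{(n'-s')}\binom{h_i+2s'-m'-n'}{s'}e_i^{(m'-s')}.\qquad\square$$

**Proposition 4.2.** *There are algebra maps*
$$\pi^+:U^+\to H^+,\ \ E_i^{(n)}\mapsto e_i^{(n/\ell_i)},\qquad \gamma^+:H^+\to U^+,\ \ e_i^{(n)}\mapsto E_i^{(n\ell_i)},$$
*and analogous maps $\pi^-,\gamma^-$ for the negative halves.*

*Proof.* **Step 1: reduction.** The anti-isomorphism $U^+\to U^-$ reduces us to the positive half.

It suffices to treat case (I) with $\mathbf q=\mathbf q^0$ and $R=\mathbb Q(\zeta)$. Indeed, the forms over $\mathbb Z[\zeta]$ are free, so they are the $\mathbb Z[\zeta]$-subalgebras generated by the divided powers. The two maps restrict to these forms and then extend to any $R$. They preserve weights, so they remain algebra maps after twisting by $\sigma$. By (3) the twist gives $U^+$ for $\mathbf q$, and by (C) it does not change $H^+$.

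**Step 2: construction of $\pi^+$.** Let $\mathcal P^+$ and $\mathcal P^-$ be the free algebras on the symbols $E_i^{(n)}$ and $F_i^{(n)}$, $n\geq1$. Let $\mathcal U$ be the free product of $\mathcal P^-,U^0,\mathcal P^+$ modulo (R1)–(R3) only.

There is a natural map $a:\mathcal U\to U$, and Lemma 4.1 gives an algebra map $b:\mathcal U\to H$. We must show that if $x\in\mathcal P^+_\nu$ and $a(x)=0$, then $b(x)=0$. We may assume $\nu\in Q^*$.

Take any $y\in\mathcal P^-_{-\nu}$. The rewriting of §3.2 gives an identity in $\mathcal U$ of the form
$$xy=u+\sum_r y_ru_rx_r,$$
where $u,u_r\in U^0$, and $x_r\in\mathcal P^+$, $y_r\in\mathcal P^-$ have nonzero weights. Apply $a$. The left side vanishes, so the triangular decomposition of $U$ forces $u=0$.

Now apply $b$. If $w_\lambda$ is the highest weight vector of a simple highest weight module $L(\lambda)$ for the Kac–Moody algebra of $A^*$, we get $b(x)b(y)w_\lambda=0$. Since $b(\mathcal P^-)=H^-$, this says
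$$b(x)\,H^-_{-\nu}\,w_\lambda=0. \tag{6}$$

Choose $\lambda$ dominant integral, with every $\lambda(h_i)$ at least the height of $\nu$. By [Kac, Cor. 10.4],
$$L(\lambda)=H^-\Big/\sum_iH^-f_i^{\lambda(h_i)+1}.$$
So $H^-_{-\nu}\to L(\lambda)_{\lambda-\nu}$ is bijective. As $L(\lambda)$ is simple, the pairing
$$H^+_\nu\times H^-_{-\nu}\to Rw_\lambda,\qquad(e,f)\mapsto efw_\lambda$$
has zero kernel in its second argument. The two spaces have the same finite dimension, so the pairing is perfect. Thus (6) gives $b(x)=0$.

**Step 3: construction of $\gamma^+$.** This step is a generating function form of Lusztig's argument in [Lu, 35.2].

Put $X_i=E_i^{(\ell_i)}$. By (4), $E_i^{(r+n\ell_i)}=E_i^{(r)}X_i^n/n!$ for $0\le r<\ell_i$. By the Gabber–Kac theorem [Kac, Thm. 9.11], it is enough to prove the classical Serre relations of $A^*$ for the $X_i$.

Fix $i\ne j$ and first work in $\mathbf U[[z]]$. Put
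$$\mathcal E(z)=\sum_nE_i^{(n)}z^n,\qquad\text{so that}\qquad \mathcal E(z)^{-1}=\sum_n(-1)^nt_i^{\binom n2}E_i^{(n)}z^n.$$
The coefficient of $z^n$ in $\mathcal E(z)E_j\mathcal E(p_{ij}z)^{-1}$ is the Hopf adjoint action of $E_i^{(n)}$ on $E_j$. It vanishes for $n=1-a_{ij}$ by the Serre relation, and hence for all larger $n$. Thus
$$\mathcal E(z)E_j\,\mathcal E(p_{ij}z)^{-1}\ \text{ is a polynomial of degree at most }-a_{ij}. \tag{7}$$

Multiply the instances of (7) at $z,p_{ij}z,\dots,p_{ij}^{\ell_j-1}z$ and divide by $(\ell_j)_{t_j}!$. This shows that $\mathcal E(z)X_j\mathcal E(p_{ij}^{\ell_j}z)^{-1}$ has degree at most $-\ell_ja_{ij}=-\ell_ia_{ij}^*$. Its coefficients lie in $U^+_{\mathcal A}$. After specializing, (C) shows that $D(z)=\mathcal E(z)X_j\mathcal E(z)^{-1}$ has degree at most $-\ell_ia^*_{ij}$.

Now $\mathcal E(z)=P(z)\exp(z^{\ell_i}X_i)$, where $P(z)=\sum_{r<\ell_i}E_i^{(r)}z^r$. Hence
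$$D(z)P(z)=P(z)\sum_{n\ge0}\frac{z^{n\ell_i}}{n!}(\operatorname{ad}X_i)^n(X_j),$$
where $\operatorname{ad}$ is the ordinary commutator. The left side has degree less than $\ell_i(1-a^*_{ij})$. Comparing coefficients of $z^{\ell_i(1-a_{ij}^*)}$ gives $(\operatorname{ad}X_i)^{1-a^*_{ij}}(X_j)=0$. $\square$

## 5. Proof of Theorem A

The Euler form of $(A^*,d^*)$ is the restriction to $Q^*$ of the Euler form of $(A,d)$. For the datum $(A^*,d^*)$ all the orders $\ell_i$ equal $1$. So for this datum the two maps of Proposition 4.2 are mutually inverse, and by (3) they identify $({}_R\mathbf f^*)^\tau$ with $H^+$.

Proposition 4.2 for $(A,d)$ and $\mathbf q^0$ therefore gives weight-preserving algebra maps $({}_R\mathbf f)^\tau\rightleftarrows({}_R\mathbf f^*)^\tau$. Twisting by $\tau^{-1}$ gives $Fr$ and $Fr'$.

The passage to modified algebras is the usual one ([Lu, Ch. 35], [Mc1, §2]). By [Lu, 31.1.3], ${}_R\dot{\mathbf U}$ is presented by two copies of ${}_R\mathbf f$, the weight idempotents, the relations (R2), and
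$$E_i^{(m)}F_i^{(n)}1_\lambda=\sum_s{\lambda_i+m-n\brack s}_{v_i}F_i^{(n-s)}E_i^{(m-s)}1_\lambda.$$
Here the generators are Lusztig's and $v_i=\zeta^{d_i}$.

We have ${a\brack s}_{v_i}=v_i^{-s(a-s)}\binom as_{v_i^2}$. So if $\ell_i\mid a$, then (4) shows that this coefficient is $0$ when $\ell_i\nmid s$, and equals ${a/\ell_i\brack s/\ell_i}_{v_i^*}$ when $\ell_i\mid s$, where $v_i^*=\zeta^{d_i^*}$.

Under $Fr$, a term on the right can survive only if $\lambda\in\Lambda^*$ and $\ell_i$ divides $m-s$ and $n-s$. Then $\ell_i\mid\lambda_i+m-n$, so $\ell_i$ must also divide $s$, $m$ and $n$. Hence each relation goes either to $0=0$ or to the corresponding relation of ${}_R\dot{\mathbf U}^*$.

Conversely, suppose $\lambda\in\Lambda^*$ and $\ell_i$ divides $m$ and $n$. Then the displayed relation is the image under $Fr'$ of the corresponding relation of ${}_R\dot{\mathbf U}^*$. This gives the section. $\square$

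## 6. Proof of Theorem B

### Part (a)

By §3.2, Lemma 4.1 and Proposition 4.2, the maps $\pi^-,\pi^0,\pi^+$ extend to a surjective algebra map $\pi$. It is a Hopf map by (2) and §3.3.

Put $\rho=(\mathrm{id}\otimes\pi)\Delta$ and $\rho'=(\mathrm{id}\otimes\pi)\Delta^{\mathrm{op}}$. For $\nu\in Q^*$ we have $K_\nu=L_\nu$ in $U$, and this element is central by (C). So
$$\Theta(x\otimes h)=xK_{|h|}\otimes h$$
is an algebra automorphism of $U\otimes H$. On the generators, (2) gives
$$\rho=\Theta\rho'. \tag{8}$$
Since $\Theta$ fixes $U\otimes1$, the left and right coinvariants coincide. Call them $\mathfrak u$.

Put $V^-=U^-$, $V^0=U^0$ and $V^+=\bigoplus_\nu U^+_\nu K_{-\nu}$. These are subalgebras with $U=V^-\otimes V^0\otimes V^+$. By (2), $\rho(V^\bullet)\subset V^\bullet\otimes H^\bullet$.

Define $\hat\gamma^+(h)=\gamma^+(h)K_{-|h|}$. Then $\gamma^-,\gamma^0,\hat\gamma^+$ are algebra maps $H^\bullet\to V^\bullet$. They are colinear on generators, and hence colinear. Since $\rho$ is multiplicative,
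$$\gamma(fhe)=\gamma^-(f)\,\gamma^0(h)\,\hat\gamma^+(e)\qquad(f\in H^-,\ h\in H^0,\ e\in H^+)$$
defines a colinear section of $\pi$. It is convolution invertible by (H2). So $\pi$ is cleft.

By (H1), $\mathfrak u$ is a direct summand of $U$, and $U=\mathfrak u\otimes\gamma(H)$. Right coinvariance gives $\Delta\mathfrak u\subset U\otimes\mathfrak u$, and left coinvariance gives $\Delta\mathfrak u\subset\mathfrak u\otimes U$. Hence $\Delta\mathfrak u\subset\mathfrak u\otimes\mathfrak u$. The antipode $S$ is bijective and exchanges left and right coinvariants, so $S\mathfrak u=\mathfrak u$.

Finally, $\pi(x\gamma(h))=\epsilon(x)h$ for $x\in\mathfrak u$. So $\ker\pi=\mathfrak u_\epsilon U$, and applying $S$ gives $\ker\pi=U\mathfrak u_\epsilon$.

### Part (b)

Let $\mathfrak v^\bullet$ be the coinvariants of $V^\bullet$. By (H1), $V^\bullet\cong\mathfrak v^\bullet\otimes H^\bullet$ as comodules. Multiplication $H^-\otimes H^0\otimes H^+\to H$ is an isomorphism of $H$-comodules. Therefore
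$$U\cong(\mathfrak v^-\otimes\mathfrak v^0\otimes\mathfrak v^+)\otimes H,$$
with $H$ coacting on the last factor only. It follows that $\mathfrak u=\mathfrak v^-\otimes\mathfrak v^0\otimes\mathfrak v^+$.

We have $\mathfrak v^+=\bigoplus_\nu\mathfrak u^+_\nu K_{-\nu}$ and $K_\nu\in\mathfrak u^0$. This gives the stated decomposition, and also the bijection
$$\mathfrak u^+\otimes H^+\to U^+,\qquad x\otimes h\mapsto x\gamma^+(h). \tag{9}$$

It remains to prove freeness, since the character formula then follows from (9). For $\mathfrak u^0$ see (5).

The algebra $\mathfrak u^+$ consists of the coinvariants of the algebra map
$$\rho':U^+\to U^+\otimes H^+,\qquad E_i^{(n)}\mapsto\sum_sE_i^{(n-s\ell_i)}\otimes e_i^{(s)}.$$
Because $\sigma$ is trivial on $Q\times Q^*$ and on $Q^*\times Q$, this linear map is the same for $\mathbf q$ as for $\mathbf q^0$. By the base change property in (H1), we may therefore take $\mathbf q=\mathbf q^0$ and $R=\mathbb Z[\zeta]$.

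By (9) and induction on height, each $\mathfrak u^+_\nu$ is finitely generated and stably free. It is then free, since $\mathbb Z[\zeta]$ is a Dedekind domain. The anti-isomorphism $U^+\to U^-$ carries $\rho'$ to $\rho$, and so carries $\mathfrak u^+$ to $\mathfrak u^-$.

### Part (c)

Let $\mathfrak u'\subset\mathfrak u^+$ be the subalgebra generated by the $E_j$ with $\ell_j\ge2$. Together with the $X_i=E_i^{(\ell_i)}$, it generates $U^+$.

Assume (L1), and let $i\ne j$ with $\ell_j\ge2$. The coefficient of $z^{\ell_i}$ in (7) vanishes. Since $(-1)^{\ell_i}q_{ii}^{\binom{\ell_i}2}q_{ij}^{\ell_i}=-1$, its two extreme terms sum to $[X_i,E_j]$. Its other terms lie in $\mathfrak u'$. As $X_i$ also commutes with $E_i$, we get $[X_i,\mathfrak u']\subset\mathfrak u'$. Hence $U^+=\mathfrak u'\gamma^+(H^+)$, and (9) gives $\mathfrak u'=\mathfrak u^+$.

Conversely, suppose $\ell_j\geq2$ and $\ell_i\le-a_{ij}$. No Serre relation affects the weight $\nu=\ell_i\alpha_i+\alpha_j$. So the elements $E_i^{(r)}E_jE_i^{(\ell_i-r)}$, $0\le r\le\ell_i$, form a basis of $U^+_\nu$. Those with $0<r<\ell_i$ span $\mathfrak u'_\nu$. Thus $[X_i,E_j]\notin\mathfrak u'$. But
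$$\rho'[X_i,E_j]=[X_i\otimes1+1\otimes e_i,\ E_j\otimes1]=[X_i,E_j]\otimes1,$$
so $[X_i,E_j]\in\mathfrak u^+$.

### Part (d)

If $\pi$ exists, apply it to $K_iX_jK_i^{-1}=q_{ij}^{\ell_j}X_j$. This gives $e_j=q_{ij}^{\ell_j}e_j$, which is (C).

Now take $\mathbf q^0$, with $\pi$ and $\gamma$ as in part (a). The biproduct $H\#R[Q]$ is the algebra $H\otimes R[Q]$ with coproduct
$$\Delta(h\#\kappa_\mu)=\big(h_{(1)}\#\kappa_{\mu+|h_{(2)}|}\big)\otimes\big(h_{(2)}\#\kappa_\mu\big).$$
Give $h\#\kappa_\mu$ the bidegree $(\mu+|h|,\mu)$. Define
$$\Pi(x)=\pi(x)\#\kappa_\mu\quad(x\in U_{\lambda,\mu}),\qquad \Gamma(h\#\kappa_\mu)=\gamma(h)K_{\mu+|h|}.$$

Elements of $U_{\lambda,\mu}$ have weight $\lambda-\mu$. It follows that $\Pi$ is a Hopf map preserving bidegrees, and that
$$(\mathrm{id}\otimes\Pi)\Delta x=\rho(x)(1\otimes\kappa_\mu)\qquad(x\in U_{\lambda,\mu}).$$
By construction $\gamma(h)$ has bidegree $(0,-|h|)$, so $\Gamma$ is a section of $\Pi$. The last formula and the colinearity of $\gamma$ show that $\Gamma$ is colinear.

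Twist both Hopf algebras by $\sigma$. Then $\Pi$ is still a Hopf map, and $\Gamma$ is still a colinear section. The coalgebra $H\#R[Q]$ is $\mathbb N$-graded with degree zero part $R[Q]$, and $\Gamma(\kappa_\mu)=K_\mu$ is a unit. So $\Gamma$ is convolution invertible by (H2). $\square$

## 7. Proof of Theorem C

Let $A$ be of finite type. We recall the standard structure theory over $\mathcal A$ from [GG, §3.1, 4.3.1, 5.2.16, 5.3.2–5.3.5], which rests on [Lu, DP]. These facts are stated there for indecomposable $A$ and minimal $d$. They pass to products and to the substitution $v\mapsto v^k$.

There are root vectors $E_\beta,F_\beta$ with the following properties, where $\bar E_\beta=(t_\beta-1)E_\beta$ and $\bar F_\beta=(t_\beta-1)F_\beta$.

**(P1)** The suitably ordered monomials $E^{(\mathbf n)}=\prod E_\beta^{(n_\beta)}$ and $F^{(\mathbf n)}=\prod F_\beta^{(n_\beta)}$ are bases of $U_{\mathcal A}^+$ and $U_{\mathcal A}^-$.

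**(P2)** The monomials $\bar F^{\mathbf m}L_\mu K_\lambda\bar E^{\mathbf n}$ are a basis of a Hopf subalgebra $\widetilde U_{\mathcal A}\subset U_{\mathcal A}$, compatible with $\sigma$-twisting. The $\bar E^{\mathbf n}$ span a subalgebra $\widetilde U_{\mathcal A}^+$, and the $K_\lambda \bar E^{\mathbf n}$ span a Hopf subalgebra $\widetilde U_{\mathcal A}^{\ge}$. The same holds for $\widetilde U_{\mathcal A}^-$ and $\widetilde U_{\mathcal A}^{\le}$, with $\bar F$ and $L$.

**(P3)** There is a pairing $\eta$ between the two Borel subalgebras of $\mathbf U$ with
$$\eta(x,y_1y_2)=\eta(x_{(1)},y_1)\,\eta(x_{(2)},y_2),\qquad \eta(x_1x_2,y)=\eta(x_2,y_{(1)})\,\eta(x_1,y_{(2)}).$$
The algebra $\mathbf U$ is their Drinfeld double:
$$\eta(x_{(1)},y_{(1)})\,y_{(2)}x_{(2)}=x_{(1)}y_{(1)}\,\eta(x_{(2)},y_{(2)}). \tag{10}$$
We have $\eta(K_i,L_j)=p_{ij}$, and $\eta(xK_\lambda,yL_\mu)=\eta(x,y)\eta(K_\lambda,L_\mu)$ for $x\in\mathbf U^+$, $y\in\mathbf U^-$. The values $\eta(\bar E^{\mathbf m},F^{(\mathbf n)})$ and $\eta(E^{(\mathbf m)},\bar F^{\mathbf n})$ are units of $\mathcal A$ if $\mathbf m=\mathbf n$, and are zero otherwise.

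Put $\widetilde U=R\otimes_{\mathcal A}\widetilde U_{\mathcal A}$, and let $\iota:\widetilde U\to U$ be the induced Hopf map. Then
$$\iota(\bar E^{\mathbf n})=c_{\mathbf n}E^{(\mathbf n)},\qquad c_{\mathbf n}=\prod_\beta\prod_{k=1}^{n_\beta}(t_\beta^k-1)\Big|_{v=\zeta}, \tag{11}$$
and similarly for $\bar F^{\mathbf n}$. Call $\mathbf n$ *divisible* if $\ell_\beta\mid n_\beta$ for all $\beta$, and *small* if $n_\beta<\ell_\beta$ for all $\beta$. We assume (C) until Step 5.

**Step 1: root combinatorics.** We have $s_i(\ell_j\alpha_j)=\ell_j\alpha_j-a^*_{ij}\ell_i\alpha_i$. So the Weyl group preserves $Q^*$ and acts on it as the Weyl group of $A^*$. Hence the roots of $A^*$ are the $\ell_\beta\beta$, and $n\beta\in Q^*$ if and only if $\ell_\beta\mid n$.

For weight reasons, $\pi^-$ therefore kills $F^{(\mathbf n)}$ whenever $\mathbf n$ is not divisible. The images of the remaining monomials span $H^-$. In each weight their number equals the rank of $H^-$, so they form a basis. Thus $\ker\pi^-$ is spanned by the $F^{(\mathbf n)}$ with $\mathbf n$ not divisible. The same holds for $\pi^+$.

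Moreover,
$$\pi\iota=\epsilon. \tag{12}$$
Indeed, if $\ell_\beta=1$ then $\iota$ kills $\bar E_\beta$ and $\bar F_\beta$. Otherwise $\beta\notin Q^*$, so $\pi$ kills their images.

**Step 2: the central embedding.** For $y\in U^-$, write $\Delta y=\sum y'\otimes y''L_{-|y'|}$ with $y',y''\in U^-$. Since $\pi$ is a Hopf map, and by (8), we have
$$\sum\pi(y')\otimes\pi(y'')=\Delta\pi(y),\qquad \sum y'\otimes\pi(y'')=\sum y''\otimes\pi(y'). \tag{13}$$

By (P3), $\widetilde U^+$ is the graded dual of $U^-$. Its product is the transpose of $y\mapsto\sum y''\otimes y'$. If we write $\Delta x=\sum x'K_{|x''|}\otimes x''$ for $x\in\widetilde U^+$, then $x\mapsto\sum x'\otimes x''$ is the transpose of the product of $U^-$.

Apply these statements to the starred datum, whose negative half is $H^-$ by Proposition 4.2. They identify $\widetilde U^{*+}$ with the graded dual of $H^-$.

The transpose of $\pi^-$ is therefore a split injection $\phi:\widetilde U^{*+}\to\widetilde U^+$. It is multiplicative by the first identity in (13). It respects the maps $x\mapsto\sum x'\otimes x''$, because $\pi^-$ is multiplicative. Its image is central in $\widetilde U^+$ by the second identity in (13).

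Extend $\phi$ by $K_i\mapsto K_i^{\ell_i}$. By (C) we obtain a Hopf embedding $\widetilde U^{*\ge}\to\widetilde U^{\ge}$, whose image $Z^{\ge}$ is central in $\widetilde U^{\ge}$.

By (12) and (C), $\eta(z,y)=\epsilon(z)\epsilon(y)$ for $z\in Z^\ge$ and $y\in\widetilde U^{\le}$. So (10) reduces to $yz=zy$, and $Z^\ge$ is central in $\widetilde U$. Transposing $\pi^+$ gives, in the same way, a central Hopf subalgebra $Z^\le\cong\widetilde U^{*\le}$.

For the starred datum itself, this argument shows that $\widetilde U^*$ is commutative. So $\widetilde U^*=\widetilde U^{*\le}\otimes\widetilde U^{*\ge}$ as Hopf algebras. The two embeddings combine to a Hopf embedding $\phi:\widetilde U^*\to\widetilde U$ with central image $Z=Z^{\le}Z^{\ge}$.

The space $\phi(\widetilde U^{*+})$ is the annihilator of $\ker\pi^-$. By Step 1 and (P3), it is spanned by the $\bar E^{\mathbf n}$ with $\mathbf n$ divisible. The negative half is analogous. So $Z$ has the generators stated in (a).

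**Step 3: part (b).** By (P2), $\widetilde U$ is free over $Z$. A basis consists of the $\bar F^{\mathbf m}L_\mu K_\lambda\bar E^{\mathbf n}$ with $\mathbf m,\mathbf n$ small and with the $i$-th coordinates of $\lambda,\mu$ in $[0,\ell_i)$. This gives the rank of $\tilde{\mathfrak u}$.

Let $\psi:\widetilde U\to Z$ be the $Z$-linear map that agrees with $\epsilon$ on this basis. Then $\epsilon\psi=\epsilon$, and $\psi$ sends each $L_\mu K_\lambda$ to a unit. The coalgebra $\widetilde U^{\le}\otimes\widetilde U^\ge$ is graded by the sum of the two heights. So $\psi$ has a convolution inverse $\bar\psi:\widetilde U\to Z$, by (H2).

We have $\bar\psi(zx)=\bar\psi(x)S(z)$ for $z\in Z$, since both sides are convolution inverse to $z\otimes x\mapsto z\psi(x)$. Write $[x]$ for the class of $x$ in $\tilde{\mathfrak u}$. It follows that
$$g([x])=\bar\psi(x_{(1)})\,x_{(2)},\qquad \bar g([x])=S(x_{(1)})\,\psi(x_{(2)})$$
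are well defined. They are convolution inverse to each other. Since $[z]=\epsilon(z)$ for $z\in Z$, the map $g$ is a right colinear section.

If $x$ is right coinvariant, then $x=x_{(1)}\bar g([x_{(2)}])=\psi(x)\in Z$. So the right coinvariants equal $Z$. Applying $S$ gives the same for the left coinvariants.

**Step 4: part (c).** By (12), $\iota(\widetilde U)\subset\mathfrak u$.

We claim that the $E^{(\mathbf n)}$ with $\mathbf n$ small form a basis of $\mathfrak u^+$. As in the proof of Theorem B(b), it suffices to take $\mathbf q^0$ and $R=\mathbb Z[\zeta]$. For small $\mathbf n$ we have $c_{\mathbf n}\neq0$. As $\mathfrak u^+$ is a direct summand of a free module, (11) gives $E^{(\mathbf n)}\in\mathfrak u^+$. These elements span a direct summand of $U^+$, and by Theorem B(b) and Step 1 it has the same character as $\mathfrak u^+$. This proves the claim. The same holds for $\mathfrak u^-$.

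By (11) and the relation $G_i^{\ell_i}=1$ in $U$, the map $\widetilde U\to\bar{\mathfrak u}$ kills $Z_\epsilon$. The induced map $\tilde{\mathfrak u}\to\bar{\mathfrak u}$ is the tensor product of its negative, toral and positive parts.

On the two halves it is diagonal, with entries $c_{\mathbf n}$ for small $\mathbf n$. By (5), each toral factor is either an identity map or the evaluation map $R[X]/(X^l-1)\to\mathrm{Per}_l$ at a root of unity $\xi$ of order $l=\ell_i$. The evaluation map is also diagonal in suitable bases:
$$\prod_{k=1}^n(\xi^{1-k}X-1)\ \longmapsto\ \prod_{k=1}^n(\xi^k-1)\cdot\binom zn_\xi\qquad(0\le n<l).$$

Now $\prod_{k=1}^{l-1}(1-\xi^k)=l$. So every diagonal entry divides a power of $\prod_i\ell_i$, and some diagonal entry is a multiple of $\prod_i\ell_i$. Hence the map is bijective exactly when $\prod_i\ell_i$ is a unit of $R$.

**Step 5: arbitrary $\mathbf q$.** The embedding $\phi$ for $\mathbf q^0$ preserves bidegrees. So it remains a Hopf embedding after twisting by $\sigma$. The twist of its source by $\sigma|_{Q^*\times Q^*}$ has multiparameter $(q_{ij}^{\ell_i\ell_j})$. Twisting changes PBW monomials only by units, so the description of $Z$ is unchanged. This proves (a) in general. $\square$

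**Remark.** The identification in (c) fails beyond finite type, even for odd $N$ in characteristic zero. For general $A$, define $\widetilde U^+$ as the graded dual of $U^-$. Define $\tilde{\mathfrak u}^+$ as its quotient by the ideal generated by the positive-degree part of the dual of $H^-$.

Take $A=A_2^{(1)}$, $d_i=1$, $N=3$, $R=\mathbb Q(\zeta)$ and $q_{ij}=\zeta^{-1}$ for $i\ne j$. Then $\mathfrak u^+$ is generated in degree one, by Theorem B(c).

In weight $\delta=\alpha_0+\alpha_1+\alpha_2$, the space $\tilde{\mathfrak u}^+_\delta=\widetilde U^+_\delta$ has dimension $6$. Up to sign, the pairing of the six words in the $\bar E_i$ with the six words in the $F_i$ has matrix $(\zeta^{-\operatorname{inv}(w^{-1}w')})_{w,w'\in S_3}$. Its row sums are $(1+\zeta^{-1})(1+\zeta^{-1}+\zeta^{-2})=0$. So $\tilde{\mathfrak u}^+$ is not generated in degree one, and it is not isomorphic to $\mathfrak u^+$ as a graded algebra.
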